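# Baaj–Skandalis duality and monoidal invariance of equivariant KK-theory without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crespo proved that descent in equivariant KK-theory is an isomorphism for regular measured quantum groupoids on a finite basis. We treat arbitrary measured quantum groupoids on a finite basis. Takesaki–Takai duality always holds for dual actions, and descent is always an isomorphism for actions Morita equivalent to dual actions. It is an isomorphism for all actions if and only if the groupoid is regular. We deduce a monoidal invariance theorem for arbitrary second countable locally compact quantum groups.

## 1. Introduction

### Known results

Baaj and Skandalis [BS1, BS2] proved that, for a regular locally compact quantum group $G$, descent
$$KK_G(A,B)\to KK_{\hat G}(A\rtimes G,B\rtimes G)$$
is an isomorphism. Baaj and Crespo [BC] proved Takesaki–Takai duality for regular measured quantum groupoids on a finite basis. They deduced that monoidally equivalent regular quantum groups have equivalent Kasparov categories, extending Voigt's theorem for compact quantum groups [Vo]. Crespo [Cr, §6.4] then proved that descent is an isomorphism for every regular measured quantum groupoid on a finite basis.

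To my knowledge these are the most general results of their kind; the later treatment [Ki] also assumes regularity. This assumption excludes the quantum $E(2)$ group [Ba] and many bicrossed products [BSV], and it is not preserved by monoidal equivalence [DC2]. Roy and Woronowicz [RW] extended Landstad theory to non-regular quantum groups, but did not treat KK-theory.

### New results

Let $\mathcal G$ be any measured quantum groupoid on a finite basis, with separable GNS space $H$. Neither regularity nor semi-regularity is assumed.

The double crossed product of a $\mathcal G$-algebra $B$ acts faithfully on a canonical complemented submodule $B^\sharp\subset B\otimes H$. Call $B$ **reflexive** if its image is $\mathcal K(B^\sharp)$. If $\mathcal G$ is regular, every $\mathcal G$-algebra is reflexive [BC].

**Theorem A.** *For a $\mathcal G$-algebra $B$ the following are equivalent.*

- *(a) $B$ is reflexive.*
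- *(b) Every coaction on a Hilbert $B$-module is continuous.*
- *(c) $B$ is equivariantly Morita equivalent to $C\rtimes\hat{\mathcal G}$ for some $\hat{\mathcal G}$-algebra $C$.*

*In that case $B^\sharp$ is an equivariant Morita equivalence between $B\rtimes\mathcal G\rtimes\hat{\mathcal G}$ and $B$. In particular, every crossed product is reflexive.*

**Theorem B.** *Let $A,B$ be $\mathcal G$-algebras, with $A$ $\sigma$-unital.*

1. *Descent $J_{\mathcal G}:KK_{\mathcal G}(A,B)\to KK_{\hat{\mathcal G}}(A\rtimes\mathcal G,B\rtimes\mathcal G)$ is well defined.*
2. *If $A$ and $B$ are reflexive, then $J_{\mathcal G}$ is an isomorphism, and $J_{\hat{\mathcal G}}J_{\mathcal G}$ is transport along the Morita equivalences $A^\sharp$ and $B^\sharp$.*
3. *Every $B$ has a largest reflexive invariant ideal $B_r$. If $A$ is reflexive and $B$ is arbitrary, then*
$$KK_{\mathcal G}(A,B)\cong KK_{\hat{\mathcal G}}(A\rtimes\mathcal G,B_r\rtimes\mathcal G).$$
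4. *$J_{\mathcal G}$ is bijective for all separable $A,B$ if and only if $\mathcal G$ is regular.*

For regular $\mathcal G$, part 2 is Crespo's theorem. Part 4 shows that some restriction on the algebras is necessary for every non-regular $\mathcal G$. Remark 5.1 shows that changing the definition of the cycles cannot remove this restriction in general.

For a second countable locally compact quantum group $G$, let $KK_G^{\rm ref}$ be the Kasparov category of separable reflexive $G$-algebras. It equals $KK_G$ when $G$ is regular.

**Theorem C.** *Descent is an equivalence $KK_G^{\rm ref}\simeq KK_{\hat G}^{\rm ref}$ for every such $G$. If $G_1$ and $G_2$ are monoidally equivalent, then*
$$KK^{\rm ref}_{G_1}\simeq KK^{\rm ref}_{\hat G_1}\simeq KK^{\rm ref}_{\hat G_2}\simeq KK^{\rm ref}_{G_2}.$$

De Commer [DC2] showed that the duals of $SU_q(2)$, $\widetilde E_q(2)$ and $\widetilde{SU}_q(1,1)$ are monoidally equivalent for $0<q<1$. Hence
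$$KK^{\rm ref}_{\widetilde E_q(2)}\simeq KK_{SU_q(2)}\simeq KK^{\rm ref}_{\widetilde{SU}_q(1,1)}.$$

The computations with slices follow the style of [BSV, §5]. The computation of the double descent follows the pattern of [BS1] and [Cr].

## 2. Preliminaries

We write $[X]$ for the closed linear span of $X$, $\mathcal M$ for multiplier algebras, $\Sigma$ for the flip, and $\mathcal K=\mathcal K(H)$. A vector $\xi\in H$ is viewed as an operator $\mathbb C\to H$. Thus $\xi_i$ inserts $\xi$ in leg $i$, and $\xi_i^*$ contracts that leg. C\*-algebras are trivially graded, tensor products are minimal, and crossed products are reduced.

The facts recalled in §§2.1–2.3 come from [DC1, BC, Cr0, Cr]. They are collected in [Cr, §§3.1, 3.2, 4.1, 5.1, 5.2] and do not require regularity.

### 2.1 The groupoid

Let $N=\bigoplus_l M_{n_l}(\mathbb C)$ be the basis, with trace $\epsilon=\bigoplus_l n_l{\rm Tr}_l$. For unital representations $\pi$ of $N$ and $\gamma$ of $N^{\rm o}$, put
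$$q_{\gamma\pi}=\sum_{l,i,j}n_l^{-1}\gamma(e^{(l)}_{ij})\otimes\pi(e^{(l)}_{ji}),$$
and let $q_{\pi\gamma}$ be its flip. This is a projection, and
$$q_{\gamma\pi}(\gamma(n)\otimes1)=q_{\gamma\pi}(1\otimes\pi(n)).\tag{2.1}$$
If one of the representations is faithful, slicing its leg by a functional extending $\epsilon$ gives $1$.

The groupoid provides von Neumann algebras $M,\hat M$ on $H$ and a unitary $U$. We have $UMU^*=M'$ and $U\hat MU^*=\hat M'$, and $U^2$ is central in both $M$ and $\hat M$. There are faithful representations $\alpha$ and $\hat\alpha={\rm Ad}\,U\circ\alpha$ of $N$, and $\beta$ and $\hat\beta={\rm Ad}\,U\circ\beta$ of $N^{\rm o}$, with
$$M\cap\hat M=\alpha(N),\quad M\cap\hat M'=\beta(N^{\rm o}),\quad M'\cap\hat M=\hat\beta(N^{\rm o}),\quad M'\cap\hat M'=\hat\alpha(N).$$

There are partial isometries $V\in\hat M'\bar\otimes M$ and
$$W=\Sigma(U\otimes1)V(U^*\otimes1)\Sigma\in M\bar\otimes\hat M,\qquad \tilde V=(U\otimes U)W(U^*\otimes U^*)\in M'\bar\otimes\hat M',$$
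with
$$V^*V=\tilde V\tilde V^*=q_{\hat\alpha\beta},\quad VV^*=W^*W=q_{\beta\alpha},\quad WW^*=q_{\alpha\hat\beta},\quad\tilde V^*\tilde V=q_{\hat\beta\hat\alpha}.$$
For $x\in M$ and $y\in\hat M'$, the coproducts are
$$\Delta(x)=V(x\otimes1)V^*=W^*(1\otimes x)W,\qquad\hat\Delta(y)=V^*(1\otimes y)V=\tilde V(y\otimes1)\tilde V^*.$$
Moreover,
$$({\rm id}\otimes\Delta)V=V_{12}V_{13},\quad(\Delta\otimes{\rm id})W=W_{13}W_{23},\quad({\rm id}\otimes\hat\Delta)\tilde V=\tilde V_{12}\tilde V_{13},\tag{2.2}$$
$$W(\alpha(n)\otimes1)=(1\otimes\alpha(n))W,\qquad W(1\otimes\hat\beta(n))=(\beta(n)\otimes1)W.\tag{2.3}$$

The slices of $V$ span dense subspaces of separable nondegenerate C\*-algebras $S\subset M$ and $\hat S\subset\hat M'$. Put $S^U=USU^*$. Then
$$V\in\mathcal M(\hat S\otimes\mathcal K),\qquad W\in\mathcal M(S\otimes\mathcal K),\qquad\tilde V\in\mathcal M(S^U\otimes\mathcal K).$$
The maps $\alpha,\beta$ take values in $\mathcal M(S)$, and $\beta,\hat\alpha$ take values in $\mathcal M(\hat S)$.

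The dual $\hat{\mathcal G}$ has $(\hat S,\hat\Delta,\beta,\hat\alpha)$ in place of $(S,\Delta,\alpha,\beta)$. Its dual is identified with $\mathcal G$ by ${\rm Ad}\,U$. Everything proved for $\mathcal G$ therefore applies to $\hat{\mathcal G}$.

The next lemma is known; see [BSV, §2] and [BC, §2]. We prove it in the form we need.

**Lemma 2.1.** *The space $\mathcal C=[\hat SS^U]$ is a C\*-algebra, and*
$$\mathcal C=[(\xi^*\otimes1)W(1\otimes\eta):\xi,\eta\in H].$$

*Proof.* Call the right side $C$, and write ${\rm sl}(Y)=[({\rm id}\otimes\omega)Y:\omega\in B(H)_*]$. Put $Y=V\tilde V$ and $Y'=W^*\Sigma(1\otimes U^*)$, so that ${\rm sl}(Y')=C^*$.

Both $Y$ and $Y'$ are partial isometries from $q=q_{\hat\beta\hat\alpha}$ to $q_{\beta\alpha}$. Both intertwine $x\otimes1$ with $\Delta(x)$ for $x\in M$, and $y\otimes1$ with $1\otimes y$ for $y\in\hat M'$. Hence $Y'^*Y\in\hat\beta(N^{\rm o})\otimes B(H)$. By (2.1), $Y'^*Y=q(1\otimes z)$ for some $z$, so $Y=Y'(1\otimes z)$. Exchanging the roles of $Y$ and $Y'$, we obtain ${\rm sl}(Y)=C^*$.

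By (2.2),
$$V_{13}Y_{12}=W_{32}^*Y_{12}W_{32},\qquad Y_{12}\tilde V_{13}=\tilde V_{23}Y_{12}\tilde V_{23}^*.$$
The projections $W_{32}W_{32}^*$ and $\tilde V_{23}^*\tilde V_{23}$ commute with $Y_{12}$, and each has a slice in leg 3 equal to $1$. So the slices in legs 2 and 3 of either right side have closed span ${\rm sl}(Y)$. Therefore
$$C^*=[\hat SC^*S^U]=[(\hat S\otimes H^*)V\tilde V(S^U\otimes H)]=[(\hat S\otimes H^*)q_{\hat\alpha\beta}(S^U\otimes H)]=\mathcal C.$$

Finally, $1\otimes\hat S$ commutes with $W$, so $C=[\hat SC]=[\hat SS^U\hat S]$. This space is self-adjoint, which proves both assertions. ∎

The groupoid is regular precisely when $\mathcal C=\mathcal K\cap\alpha(N)'$. This is the criterion $\mathcal C(W)=\mathcal K_\alpha$ of [Cr, §3.2].

### 2.2 Algebras

A **$\mathcal G$-algebra** is a C\*-algebra $B$ with a unital homomorphism $\beta_B:N^{\rm o}\to\mathcal M(B)$ and an injective coassociative homomorphism $\delta_B:B\to\mathcal M(B\otimes S)$. With $q_B=q_{\beta_B\alpha}$, we require
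$$[\delta_B(B)(1\otimes S)]=q_B(B\otimes S),\qquad\delta_B(\beta_B(n))=q_B(1\otimes\beta(n)).$$
Examples are $(S,\beta,\Delta)$, and $P=N^{\rm o}$ with $\beta_P={\rm id}$ and $\delta_P(n)=q_P(1\otimes\beta(n))$.

A closed ideal $I\subset B$ is **invariant** if $[\delta_B(I)(1\otimes S)]=q_B(I\otimes S)$. It is then a $\mathcal G$-algebra by restriction.

The crossed product $B\rtimes\mathcal G=[\delta_B(B)(1\otimes\hat S)]$ is a $\hat{\mathcal G}$-algebra. The dual action fixes $\delta_B(B)$, and the canonical nondegenerate map $\hat S\to\mathcal M(B\rtimes\mathcal G)$ is equivariant.

By [BC], as stated in [Cr, §4.1.3] and conjugated here by $1\otimes U$, there is a canonical isomorphism
$$B\rtimes\mathcal G\rtimes\hat{\mathcal G}\cong D(B):=[\delta_B(B)(1\otimes\mathcal C)].$$
It sends the product of $b\in B$, $x\in\hat S$ and $s\in S$ to $\delta_B(b)(1\otimes xUsU^*)$. The bidual action is
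$$\beta_{D(B)}(n)=q_B(1\otimes\hat\beta(n)),\qquad\delta_{D(B)}(u)=\sigma_{23}\big(W_{23}(\delta_B\otimes{\rm id})(u)W_{23}^*\big),\tag{2.4}$$
where $\sigma_{23}$ moves the $S$-leg to the last position. By definition, $B$ is reflexive when
$$D(B)=q_B(B\otimes\mathcal K)q_B.$$

### 2.3 Modules

A **coaction** on a Hilbert $B$-module $E$ consists of a unital homomorphism $\beta_E:N^{\rm o}\to\mathcal L(E)$ and a linear map $\delta_E:E\to\mathcal L(B\otimes S,E\otimes S)$. With $q_E=q_{\beta_E\alpha}$, we require:

- (M1) $\delta_E(eb)=\delta_E(e)\delta_B(b)$ and $\delta_E(e)^*\delta_E(e')=\delta_B(\langle e,e'\rangle)$;
- (M2) $[\delta_E(E)(1\otimes S)]=q_E(E\otimes S)$;
- (M3) $\delta_E(\beta_E(n)e)=(1\otimes\beta(n))\delta_E(e)$;
- (M4) $(\delta_E\otimes{\rm id})\delta_E=({\rm id}\otimes\Delta)\delta_E$.

The coaction is **continuous**, and $E$ is an **equivariant module**, if also
$$[(1\otimes S)\delta_E(E)]=(E\otimes S)q_B.$$
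These are the equivariant modules of [Cr]. For such $E$, the linking algebra $\mathcal K(E\oplus B)$ is a $\mathcal G$-algebra.

For an adjointable $T:E\to E'$ between equivariant modules, define $\delta(T)$ by $\delta(T)\delta_E(e)=\delta_{E'}(Te)$ and $\delta(T)=\delta(T)q_E$. If $T$ is compact, then $\delta(T)(1\otimes s)$ and $(1\otimes s)\delta(T)$ are compact for $s\in S$.

A representation $\gamma:A\to\mathcal L(E)$ is equivariant if
$$\delta(\gamma(a))=(\gamma\otimes{\rm id})\delta_A(a),\qquad\beta_E(n)\gamma(a)=\gamma(\beta_A(n)a).$$
An equivariant Morita equivalence is a full equivariant module $E$ with an equivariant isomorphism $A\cong\mathcal K(E)$.

Let $X$ be an equivariant $A$-module, and write $T_\xi e=\xi\otimes e$ for $\xi\in X$. Then $X\otimes_AE$ is equivariant, with $\beta=\beta_X\otimes1$ and $\delta(\xi\otimes e)=T_{\delta_X(\xi)}\delta_E(e)$. Its continuity follows by applying that of $X$ and then that of $E$.

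Applying §2.2 to linking algebras gives the following facts [Cr, §5.2].

- The module $E\rtimes\mathcal G=E\otimes_B(B\rtimes\mathcal G)\cong[\delta_E(E)(1\otimes\hat S)]$ is $\hat{\mathcal G}$-equivariant, and $\mathcal K(E\rtimes\mathcal G)=\mathcal K(E)\rtimes\mathcal G$.
- For $T\in\mathcal L(E)$, the operator $T\otimes1$ acts as $\delta(T)$. It is invariant and commutes with the basis.
- A nondegenerate equivariant representation $\gamma$ of $A$ induces one of $A\rtimes\mathcal G$, compatibly with interior tensor products.
- We have $E\rtimes\mathcal G\rtimes\hat{\mathcal G}\cong D(E):=[\delta_E(E)(1\otimes\mathcal C)]$, with coaction (2.4) for $\delta_E$. Here $T\otimes1\otimes1$ acts as $\delta(T)$, and $D(A)$ acts through $\gamma\otimes{\rm id}$.

### 2.4 Cycles

We use the definition of [Cr, §6.1], which makes sense for every $\mathcal G$. A **cycle** for $(A,B)$ is a Kasparov module $(E,\gamma,F)$ such that $E$ and $\gamma$ are equivariant, the coaction preserves the grading, $F$ commutes with $\beta_E(N^{\rm o})$, and
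$$(\gamma(A)\otimes S)Z_F\subset\mathcal K(E)\otimes S,\qquad Z_F:=\delta(F)-q_E(F\otimes1).\tag{2.5}$$
Homotopy classes of cycles form the abelian group $KK_{\mathcal G}(A,B)$. A cycle is **essential** if $\gamma$ is nondegenerate.

In (2.5) one may equivalently multiply on the right. Indeed, $Z_F-Z_F^*=Z_{F-F^*}$. This operator becomes compact after multiplication by $\gamma(A)\otimes S$ on either side, because $q_E(\gamma(A)\otimes S)=[\delta(\gamma(A))(1\otimes S)]$. In particular, $(E,\gamma,F^*)$ is also a cycle.

An odd operator $F'$ on $X\otimes_AE$ is an **$F$-connection** if $F'T_\xi-(-1)^{|\xi|}T_\xi F$ and $F'^*T_\xi-(-1)^{|\xi|}T_\xi F^*$ are compact for all homogeneous $\xi\in X$.

A cycle $(E_1\otimes_CE_2,F)$ is a **product** of cycles $(E_1,F_1)$ and $(E_2,F_2)$ if $F$ is an $F_2$-connection and $a[F_1\otimes1,F]a^*\ge0$ modulo compacts for all $a\in A$. We use the existence of products only for quantum groups, where it is proved in [BS1] without regularity.

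## 3. Reflexive algebras

Let $E$ carry a coaction, not necessarily continuous. For $\zeta\in E\otimes H$ put
$$\Theta_E(\zeta)=W_{23}(\delta_E\otimes{\rm id})(\zeta),\qquad\text{so that}\qquad\Theta_E(e\otimes h)=W_{23}\delta_E(e)_{12}h_3.$$
By (M3),
$$(\delta_E\otimes{\rm id})(q_E\zeta)=W_{23}^*W_{23}(\delta_E\otimes{\rm id})(\zeta).\tag{3.1}$$
Hence $\Theta_E(q_E\zeta)=\Theta_E(\zeta)$. Representing $S$ on $H$, Lemma 2.1 gives
$$[H_2^*\,\Theta_E(E\otimes H)]=[(1\otimes\mathcal C)\delta_E(E)].\tag{3.2}$$

**Lemma 3.1.** *The module $E^\sharp=q_E(E\otimes H)$ carries the coaction $(1\otimes\hat\beta,\ \sigma_{23}\Theta_E)$. Moreover,*
$$[(1\otimes\mathcal C)\delta_E(E)]=[\delta_E(E)D(B)]=[\delta_E(E)(1\otimes\mathcal C)].\tag{3.3}$$

*Proof.* Axiom (M1) follows from (3.1), and (M3) from (2.3). For (M2), relation (2.3) gives
$$[\Theta_E(E^\sharp)(1\otimes S)]=W_{23}(q_E)_{12}(E\otimes S\otimes H)=(q_E)_{13}(q_{\alpha\hat\beta})_{23}(E\otimes S\otimes H).$$
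For (M4), keep the $H$-leg last. By (2.2), both iterates send $q_E(e\otimes h)$ to
$$W_{24}W_{34}\big((\delta_E\otimes{\rm id})\delta_E(e)\big)_{123}h_4.$$

Since $WW^*$ commutes with $1\otimes M$, axiom (M4) for $E$ gives
$$\Theta_E(\delta_E(e)\zeta)=\delta_E(e)_{13}\Theta_B(\zeta)\qquad(\zeta\in B\otimes H).$$
The vectors $\delta_E(e)\zeta$ span a dense subspace of $E^\sharp$. Contracting leg 2 and using (3.2) proves the first equality in (3.3). The second follows from $EB=E$. ∎

The next lemma rests on the familiar fact that the translation action absorbs the regular representation.

**Lemma 3.2.** *The $\mathcal G$-algebra $S$ is reflexive.*

*Proof.* By (2.3), $W_{13}^*W_{13}W_{23}=W_{23}\Delta(1)_{12}$. So for $\zeta\in S\otimes H$, relation (2.2) gives
$$\Theta_S(\zeta)=W_{13}^*(\Delta\otimes{\rm id})(W\zeta).$$
We have $W(S\otimes H)=q_{\alpha\hat\beta}(S\otimes H)$. Since $\Delta(\alpha(n)s)=(\alpha(n)\otimes1)\Delta(s)$, we also have
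$$(\Delta\otimes{\rm id})(q_{\alpha\hat\beta}\zeta)=W_{13}W_{13}^*(\Delta\otimes{\rm id})(\zeta).$$
Now (3.2) yields
$$\begin{aligned}D(S)&=[H_2^*W_{13}^*\Delta(S)_{12}H_3]=[W^*(1\otimes\mathcal K)\Delta(S)]\\&=W^*(S\otimes\mathcal K)q_{\beta\alpha}=q_{\beta\alpha}(S\otimes\mathcal K)q_{\beta\alpha}.\qquad\blacksquare\end{aligned}$$

**Lemma 3.3.** *Let $E$ be an equivariant $B$-module with a nondegenerate equivariant representation $\gamma$ of a reflexive algebra $A$. Then $I=[\langle E,E\rangle]$ is a reflexive invariant ideal of $B$.*

*Proof.* Continuity gives $[\delta_E(E)^*(1\otimes S)]=q_B(E^*\otimes S)$. Hence
$$[\delta_B(I)(1\otimes S)]=[\delta_E(E)^*(E\otimes S)]=q_B(I\otimes S),$$
so $I$ is invariant. By (3.3), nondegeneracy and reflexivity of $A$,
$$\begin{aligned}[\delta_E(E)(1\otimes\mathcal C)]&=[(\gamma\otimes{\rm id})(D(A))\,\delta_E(E)]\\&=[q_E(\gamma(A)\otimes\mathcal K)\delta_E(E)]=q_E(E\otimes\mathcal K)q_B.\end{aligned}$$
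Multiplying on the left by $\delta_E(E)^*$ gives $[\delta_B(I)(1\otimes\mathcal C)]=q_B(I\otimes\mathcal K)q_B$. ∎

In particular, reflexivity is Morita invariant. Taking $E=B$ shows that it passes from $A$ to $B$ along any nondegenerate equivariant homomorphism $A\to\mathcal M(B)$.

### Proof of Theorem A

**(a) ⇒ (b).** Let $E$ carry a coaction. By (3.3) and (M2),
$$[(1\otimes\mathcal C)\delta_E(E)]=q_E(E\otimes\mathcal K)q_B.$$
Multiply on the left by $1\otimes H^*$. Since $\mathcal C$ is nondegenerate and $1$ is a slice of $q_E$, we get
$$[(1\otimes H^*)\delta_E(E)]=(E\otimes H^*)q_B.\tag{3.4}$$
By (M2), $E$ is the closed span of the slices of $\delta_E(E)$. Therefore
$$\begin{aligned}[(1\otimes S)\delta_E(E)]&=[(1\otimes S\otimes H^*)W_{23}^*\delta_E(E)_{13}W_{23}H_3]\\&=[(1\otimes S\otimes H^*)\delta_E(E)_{13}W_{23}H_3]\\&=[(E\otimes S\otimes H^*)(q_B)_{13}W_{23}H_3]\\&=[(E\otimes S\otimes H^*)W_{23}H_3]\,q_B\\&=(E\otimes S)q_B.\end{aligned}$$
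The first line is (M4). The second uses $(S\otimes H^*)W^*=(S\otimes H^*)WW^*$ and the fact that $WW^*$ commutes with $1\otimes M$. The third is (3.4), and the fourth is (2.3). The last uses $(S\otimes H^*)W=(S\otimes H^*)q_{\beta\alpha}$.

**(b) ⇒ (a).** The coaction on $B^\sharp$ is continuous. Contracting its $S$-leg with $H^*$ and using (3.2) gives
$$D(B)=(B^\sharp\otimes H^*)q_B=q_B(B\otimes\mathcal K)q_B.$$

**(a) ⇒ (c).** The module $B^\sharp$ is equivariant by (b). It is full because $1$ is a slice of $q_B$, and $\mathcal K(B^\sharp)=D(B)$ by (a). For any equivariant $E$, any $u\in D(E)$ and any $\zeta\in B^\sharp$, equation (3.1) gives
$$W_{23}(\delta_E\otimes{\rm id})(u)W_{23}^*\,\Theta_B(\zeta)=\Theta_E(u\zeta).\tag{3.5}$$
For $E=B$, this and (2.4) show that $D(B)$ acts equivariantly on $B^\sharp$. So $B$ is equivariantly Morita equivalent to $(B\rtimes\mathcal G)\rtimes\hat{\mathcal G}$.

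**(c) ⇒ (a).** The map $S\to\mathcal M(C\rtimes\hat{\mathcal G})$ is nondegenerate and equivariant. By Lemmas 3.2 and 3.3, $C\rtimes\hat{\mathcal G}$ is reflexive. By Morita invariance, so is $B$. ∎

## 4. Morita transport and descent

In this section the algebras need not be reflexive. The first variable of $KK$ is always $\sigma$-unital.

We use the following non-equivariant facts [Sk, Proposition 9]. Let $(E,F)$ be a Kasparov $(A,B)$-module and $X$ a countably generated Hilbert $A$-module. Then $F$-connections on $X\otimes_AE$ exist and form a convex set. Each defines a Kasparov $(\mathcal K(X),B)$-module. On an iterated tensor product, a connection for an $F$-connection is an $F$-connection.

**Lemma 4.1.**

1. *Let $X$ be a countably generated, trivially graded equivariant $A$-module. Choosing an $F$-connection that commutes with the basis defines a homomorphism*
$$X\otimes_A-:KK_{\mathcal G}(A,B)\to KK_{\mathcal G}(\mathcal K(X),B).$$
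2. *The map $A\otimes_A-$ is the identity. The group $KK_{\mathcal G}(A,B)$ can be computed using essential cycles and essential homotopies.*
3. *Equivariant Morita equivalences induce isomorphisms in both variables.*

*Proof.* (1) Averaging a connection over the compact unitary group of $N^{\rm o}$ gives a connection $F'$ commuting with $\beta_X(N^{\rm o})\otimes1$. We check (2.5) for any such $F'$.

Take $\xi\in X$ and $y\in A\otimes S$. Put $\bar y=(\gamma\otimes{\rm id})(y)$ and $\zeta=\delta_X(\xi)y$, so that $T_\zeta=\delta(T_\xi)\bar y$. Modulo compact operators,
$$\delta(F')T_\zeta\equiv\delta(T_\xi)\delta(F)\bar y\equiv\delta(T_\xi)(F\otimes1)\bar y\equiv T_\zeta(F\otimes1)\equiv(F'\otimes1)T_\zeta.$$
These $\zeta$ span a dense subspace of $q_X(X\otimes S)$, and $Z_{F'}T_\zeta=Z_{F'}T_{q_X\zeta}$ for all $\zeta\in X\otimes S$. Hence $Z_{F'}T_\zeta T_{\zeta'}^*$ is compact for all $\zeta,\zeta'\in X\otimes S$. This is the right-handed form of (2.5).

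Any two choices of $F'$ are joined by a linear path of such choices. Applying the construction over $B[0,1]$ proves homotopy invariance.

(2) We use the rotation argument of [Me]; see also [Cr, §6.3]. Let $E_0=A\otimes_AE=[\gamma(A)E]$, with connection $F_0$ as in (1). The algebra $M_2(A)$ acts equivariantly on $E\oplus E_0$.

The operator $F\oplus F_0$ defines a cycle for $(M_2(A),B)$. Commutators with off-diagonal matrices are compact by the connection property. The remaining conditions follow from those for diagonal matrices, which contain an approximate unit.

Choose a path of rank-one projections $p_t\in M_2(\mathbb C)$ from $e_{11}$ to $e_{22}$. The representations $a\mapsto p_t\otimes a$ give a homotopy from $(E,\gamma,F)\oplus(E_0,0,F_0)$ to $(E,0,F)\oplus(E_0,\gamma,F_0)$. The summands with zero representation are degenerate, so $A\otimes_A-$ is the identity.

Applying $A\otimes_A-$ to a homotopy between essential cycles gives an essential homotopy. Its endpoints are joined to the original cycles by linear paths of connections.

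(3) In the first variable, $X^*\otimes-$ inverts $X\otimes-$, by transitivity of connections and (2). In the second variable, an equivalence $Y$ acts by $(E,F)\mapsto(E\otimes_BY,F\otimes1)$. This preserves cycles because $\mathcal K(E\otimes_BY)\cong\mathcal K(E)$ equivariantly. Its inverse is given by $Y^*$. ∎

**Proposition 4.2.** *On essential cycles, the formula*
$$J_{\mathcal G}(E,F)=(E\rtimes\mathcal G,\delta(F))$$
*defines a homomorphism of KK-groups. It is natural for equivariant surjections in the second variable. It sends identity cycles to identity cycles and product cycles to product cycles.*

*Proof.* Coassociativity gives
$$V_{23}\delta(F)_{12}=(\delta\otimes{\rm id})(\delta(F))V_{23}.$$
Since $(\delta\otimes{\rm id})(q_E)=(q_E)_{12}V_{23}V_{23}^*$, we also have
$$\delta(F)_{12}V_{23}=(\delta\otimes{\rm id})(q_E(F\otimes1))V_{23}.$$
Subtracting, for $a\in A$ and $s\in S$ we obtain
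$$(\delta(\gamma(a))\otimes s)\,[V_{23},\delta(F)_{12}]=(\delta\otimes{\rm id})\big((\gamma(a)\otimes s)Z_F\big)V_{23}.$$
The right side lies in $(\delta(\mathcal K(E))\otimes S)V_{23}$. Slicing leg 3 gives
$$\delta(\gamma(a))\,[1\otimes x,\delta(F)]\in\mathcal K(E)\rtimes\mathcal G\qquad(x\in\hat S).$$
Adding $\delta([\gamma(a),F])(1\otimes x)$ shows that $\delta(F)$ commutes with $A\rtimes\mathcal G$ modulo compacts.

The elements $(1\otimes x)\delta(\gamma(a)(F^2-1))$ and $(1\otimes x)\delta(\gamma(a)(F-F^*))$ also lie in $\mathcal K(E)\rtimes\mathcal G$. This algebra is $\sigma$-unital, so $E\rtimes\mathcal G$ is countably generated. Since $\delta(F)$ is invariant under the dual action, we have a cycle.

The construction preserves direct sums and identity cycles. Naturality follows from associativity of interior tensor products. Together with $B[0,1]\rtimes\mathcal G=(B\rtimes\mathcal G)[0,1]$ and Lemma 4.1(2), it shows that $J_{\mathcal G}$ is well defined on KK-groups.

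Now let $(E_1\otimes_CE_2,F)$ be a product of essential cycles. For homogeneous $\xi\in E_1$ and $c\in C\rtimes\mathcal G$, we have $T_{\xi\otimes c}=\delta(T_\xi)c$. With $\varepsilon=(-1)^{|\xi|}$,
$$\delta(F)T_{\xi\otimes c}-\varepsilon T_{\xi\otimes c}\delta(F_2)=\delta(FT_\xi-\varepsilon T_\xi F_2)c+\varepsilon\,\delta(T_\xi)[\delta(F_2),c].$$
Both terms are compact. The same holds for the adjoints of $F$ and $F_2$, so $\delta(F)$ is a $\delta(F_2)$-connection.

For positivity, factor $d\in A\rtimes\mathcal G$ as $d'\delta_A(a)$. Then
$$d\,\delta([F_1\otimes1,F])\,d^*=d'\,\delta\big(a[F_1\otimes1,F]a^*\big)\,d'^*,$$
which is positive modulo compacts. ∎

## 5. Proof of Theorem B

Part 1 is Proposition 4.2.

### Part 2

Let $x$ be represented by an essential cycle $(E,\gamma,F)$. By §2.3, $J_{\hat{\mathcal G}}J_{\mathcal G}(x)$ is represented by $(D(E),\gamma\otimes{\rm id},\delta(F))$. The modules $A^\sharp$, $B^\sharp$ and $E^\sharp$ are equivariant by Theorem A.

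There are unitaries
$$D(E)\otimes_{D(B)}B^\sharp\to E^\sharp,\qquad u\otimes\zeta\mapsto u\zeta,$$
$$A^\sharp\otimes_AE\to E^\sharp,\qquad q_A(a\otimes h)\otimes e\mapsto q_E(\gamma(a)e\otimes h).$$
The first is onto by (M2) and equivariant by (3.5). The second is onto because $\gamma$ is nondegenerate, and equivariant because $\gamma$ is equivariant. Both carry the action of $D(A)$ to $\gamma\otimes{\rm id}$.

For $\zeta=q_A(a\otimes h)$, the second unitary identifies $T_\zeta$ with $q_E(\gamma(a)\otimes h)$. Thus
$$\delta(F)T_\zeta-T_\zeta F=Z_F(\gamma(a)\otimes h)+q_E([F,\gamma(a)]\otimes h).$$
This is compact by (2.5), because $H=[SH]$. The same holds for $F^*$. So $\delta(F)$ is an $F$-connection on $E^\sharp$, and it commutes with $1\otimes\hat\beta(N^{\rm o})$. We conclude that
$$J_{\hat{\mathcal G}}J_{\mathcal G}(x)\otimes_{D(B)}B^\sharp=A^\sharp\otimes_Ax.$$
By Lemma 4.1(3), $J_{\hat{\mathcal G}}J_{\mathcal G}$ is bijective on $KK_{\mathcal G}(A,B)$.

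The $\hat{\mathcal G}$-algebras $A\rtimes\mathcal G$ and $B\rtimes\mathcal G$ are reflexive by Theorem A. The same argument therefore shows that $J_{\mathcal G}J_{\hat{\mathcal G}}$ is bijective on $KK_{\hat{\mathcal G}}(A\rtimes\mathcal G,B\rtimes\mathcal G)$. On this group $J_{\hat{\mathcal G}}$ is thus both surjective and injective. Hence $J_{\mathcal G}$ is bijective on $KK_{\mathcal G}(A,B)$.

### Part 3

An ideal $I\subset B$ is invariant and reflexive when
$$[\delta_B(I)(1\otimes S)]=q_B(I\otimes S),\qquad[\delta_B(I)(1\otimes\mathcal C)]=q_B(I\otimes\mathcal K)q_B.$$
Both equalities pass to closed sums of ideals. So there is a largest such ideal $B_r$.

Let $A$ be reflexive. By Lemma 3.3, every essential cycle for $(A,B)$ has its inner products in $B_r$. Applying this at each point of $[0,1]$, every essential homotopy has its inner products in $B_r[0,1]$.

A continuous coaction is determined by the elements $\delta_E(e)(1\otimes s)$ and $(1\otimes s)\delta_E(e)$ of $E\otimes S$. It therefore makes no difference whether such a module is regarded over $B$ or over $B_r$. By Lemma 4.1(2),
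$$KK_{\mathcal G}(A,B)=KK_{\mathcal G}(A,B_r).$$
Now apply part 2.

### Part 4

If $\mathcal G$ is regular, all $\mathcal G$-algebras are reflexive and part 2 applies.

Conversely, assume descent is bijective for all separable pairs. Consider $P=N^{\rm o}$, and write $P_r=zP$ with $z$ a central projection. Invariance gives
$$\delta_P(z)(P\otimes S)=q_P(z\otimes1)(P\otimes S),$$
so $\delta_P(z)=q_P(z\otimes1)$. Hence $Q=(1-z)P$ is invariant, and the quotient map $\rho:P\to Q$ is equivariant.

Put $A=P\rtimes\mathcal G\rtimes\hat{\mathcal G}$. Since $P\rtimes\mathcal G$ is reflexive, there is an equivariant Morita equivalence $X$ between $A\rtimes\mathcal G$ and $P\rtimes\mathcal G$. By surjectivity of descent, $[(X,0)]=J_{\mathcal G}(y)$ for some $y\in KK_{\mathcal G}(A,P)$.

The algebra $A$ is reflexive, so an essential representative of $y$ has inner products in $zP$. Thus $\rho_*y=0$, and
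$$X\otimes_{P\rtimes\mathcal G}J_{\mathcal G}[\rho]=(\rho\rtimes\mathcal G)_*[(X,0)]=J_{\mathcal G}(\rho_*y)=0.$$
By Lemma 4.1(3) and injectivity of descent, $[\rho]=0$ in $KK_{\mathcal G}(P,Q)$. Forgetting the action gives $[1_Q]=0$ in $K_0(Q)$. As $Q$ is finite-dimensional, $Q=0$. So $P$ is reflexive.

Since $\beta(N^{\rm o})\subset\mathcal M(\hat S)$, we have $D(P)=q_P(1\otimes\mathcal C)$. Reflexivity therefore reads
$$q_P(1\otimes\mathcal C)=q_P(P\otimes\mathcal K)q_P.$$
The slice $\epsilon\otimes{\rm id}$ sends $q_P(1\otimes c)$ to $c$, so $\mathcal C\subset\mathcal K$. If $k\in\mathcal K\cap\alpha(N)'$, then $q_P(1\otimes k)$ lies in the right side, and the same slice gives $k\in\mathcal C$. Finally, $\hat S$ and $S^U$ commute with $\alpha(N)$. Hence $\mathcal C=\mathcal K\cap\alpha(N)'$, and $\mathcal G$ is regular. ∎

**Remark 5.1.** For every $B$, Theorem A shows that $B\rtimes\mathcal G$ and $D(B)\rtimes\mathcal G$ are equivariantly Morita equivalent. Consider any version of the equivariant Kasparov categories in which Morita equivalences are invertible and descent is a functor. If descent is fully faithful on the two objects $B$ and $D(B)$, then they are isomorphic. So, up to isomorphism, a full subcategory that contains the dual actions and on which descent is fully faithful consists of reflexive algebras.

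The obstruction is visible in ordinary K-theory. Take the $ax+b$ group of $\mathbb C$, with the matched pair formed by the stabilisers of $0$ and $1$, and let $G$ be the bicrossed product. By [BSV, §3], $D(\mathbb C)=\mathcal C$ is Morita equivalent to $C_0(\mathbb C)\rtimes\mathbb C^\times$. The Connes–Thom isomorphism and equivariant Bott periodicity give
$$K_0(D(\mathbb C))\cong K^1_{\mathbb T}(\mathbb C)=0,$$
whereas $K_0(\mathbb C)=\mathbb Z$. For this $G$, descent cannot be fully faithful on all separable algebras in any such theory on which K-theory is a functor.

## 6. Proof of Theorem C

Let $N=\mathbb C$. If $B$ is reflexive, so is $B[0,1]$, by Lemma 3.3. By Theorem A(b), our cycles and homotopies over reflexive algebras are therefore exactly those of [BS1]. That paper constructs the associative Kasparov product for coactions of Hopf C\*-algebras on separable algebras, using the product cycles of §2.4. So $KK_G^{\rm ref}$ is a category.

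Descent is a functor $KK_G^{\rm ref}\to KK_{\hat G}^{\rm ref}$ by Theorem A and Proposition 4.2. It is fully faithful by Theorem B(2). A reflexive $\hat G$-algebra $C$ is Morita equivalent to $(C\rtimes\hat G)\rtimes G$, and $C\rtimes\hat G$ is reflexive. Hence descent is essentially surjective.

It remains to prove $KK^{\rm ref}_{\hat G_1}\simeq KK^{\rm ref}_{\hat G_2}$.

Let $\mathcal G$ be the colinking groupoid of the monoidal equivalence, and let $\mathcal H=\hat{\mathcal G}$. We recall its structure from [DC1] and [BC, §2]; see also [Cr, §3.3]. The basis is $\mathbb C^2$, with minimal projections $\varepsilon_1,\varepsilon_2$, and $\hat\alpha=\beta$, $\hat\beta=\alpha$. Put $e_j=\beta(\varepsilon_j)$ and $f_j=\alpha(\varepsilon_j)=Ue_jU^*$. Then:

- all four projections $f_ke_j$ are nonzero;
- $\hat\Delta(e_j)=e_j\otimes e_j$;
- the corner $\hat S_j=e_j\hat Se_j$, with $\hat\Delta$, is the Hopf C\*-algebra of $\hat G_j$.

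For $\mathcal H$, the maps called $\alpha$ and $\beta$ in §2 both send $\varepsilon_j$ to $e_j$. The map called $\hat\beta$ sends $\varepsilon_j$ to $f_j$.

For an $\mathcal H$-algebra $A$, put $p_j=\beta_A(\varepsilon_j)$. Then $q_A=\sum_jp_j\otimes e_j$ and
$$\delta_A(p_j)=p_j\otimes e_j=q_A(p_j\otimes1).$$
So each $p_j$ is invariant. Say that $A$ has **type $j$** if $p_j=1$.

**Step 1: algebras of type $j$ are the $\hat G_j$-algebras.** For such an algebra $q_A=1\otimes e_j$, so $\delta_A$ is a nondegenerate map into $\mathcal M(A\otimes\hat S_j)$. The two continuity conditions agree because $e_j\hat S=[\hat S_j\hat S]$.

The same argument applies to coactions on modules with $\beta_E(\varepsilon_j)=1$ over such algebras, and to condition (2.5). Every essential cycle between algebras of type $j$ has $\beta_E(\varepsilon_j)=1$. By Lemma 4.1(2),
$$KK_{\mathcal H}(A,B)=KK_{\hat G_j}(A,B)$$
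for $A,B$ of type $j$. Product cycles and Morita equivalences agree as well.

**Step 2: the two notions of reflexivity agree.** An algebra of type $j$ that is reflexive for $\mathcal H$ is reflexive for $\hat G_j$, by criterion (b) of Theorem A.

For the converse, note that $\hat Se_j$ is a full $\mathcal H$-equivariant Hilbert $\hat S_j$-module on which $\hat S$ acts nondegenerately and equivariantly. By Lemmas 3.2 and 3.3, $\hat S_j$ is reflexive for $\mathcal H$. A reflexive $\hat G_j$-algebra $A$ is Morita equivalent to a crossed product $A'$, which receives a nondegenerate equivariant map $\hat S_j\to\mathcal M(A')$. Two applications of Lemma 3.3 show that $A$ is reflexive for $\mathcal H$.

**Step 3: the functor on objects.** Let $A$ be a separable reflexive $\mathcal H$-algebra. Then
$$D(A)=\mathcal K(A^\sharp),\qquad A^\sharp=\bigoplus_jp_jA\otimes e_jH.$$
The invariant projection $r_k=\beta_{D(A)}(\varepsilon_k)$ acts as $1\otimes f_k$. Its range $\bigoplus_jp_jA\otimes f_ke_jH$ is a full $A$-module, because every $f_ke_j$ is nonzero. So $r_k$ is a full projection, and
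$$\Phi_k(A)=r_kD(A)r_k$$
is an algebra of type $k$ that is equivariantly Morita equivalent to $A$. In particular, it is reflexive.

**Step 4: the functor on morphisms.** Given an essential cycle $(E,F)$ for $(A,B)$, apply descent twice and compress:
$$\Phi_k(E,F)=(r_kD(E)r_k,\ \delta(F)).$$
The operator $\delta(F)$ commutes with $r_k$. Its restriction is a connection on
$$r_kD(A)\otimes_{D(A)}D(E)=r_kD(E).$$
So compression is the Morita transport of Lemma 4.1(3). By that lemma and Theorem B(2), $\Phi_k$ is bijective on KK-groups.

Double descent preserves identity cycles and product cycles, by Proposition 4.2. Compression preserves identity cycles. For essential bimodules $\mathcal E_1,\mathcal E_2$ over the double crossed products, fullness of $r_k$ gives
$$r_k\mathcal E_1r_k\otimes_{r_kD(C)r_k}r_k\mathcal E_2r_k\cong r_k(\mathcal E_1\otimes_{D(C)}\mathcal E_2)r_k.$$
The connection and positivity conditions restrict to this submodule, so compression also preserves product cycles.

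Thus $\Phi_2$, restricted to algebras of type 1, is a fully faithful functor
$$KK^{\rm ref}_{\hat G_1}\to KK^{\rm ref}_{\hat G_2}.$$
If $B$ is reflexive of type 2, then $\Phi_2\Phi_1(B)$ is equivariantly Morita equivalent to $B$. So the functor is essentially surjective. ∎
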